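\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{cor}{Corollary}
 \newtheorem*{elem}{Elementary properties of filled surfaces}
\theoremstyle{definition}
 \newtheorem{df}{Definition}
 \newtheorem{conj}{Conjecture}
\theoremstyle{remark}
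 \newtheorem{ex}{Example}

\title{Weil--Petersson Margulis lemma:\\ volumes of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Margulis lemma for the Weil--Petersson metric is proved, with a constant
independent of the genus, at surfaces filled by geodesics of bounded length.
It is false without a hypothesis on the surface.
The lemma gives a lower bound, also independent of the genus, for the volumes of
algebraically integrable foliated surfaces with such leaves.
This answers the lower bound question of Hacon and Langer for that class only;
the general question is not settled here.
\end{abstract}

Varieties are defined over $\C$.
A hyperbolic surface $S=\HH/\pi$, where $\pi\subset\PSL_2(\R)$, is closed
of genus $g\ge2$ unless stated otherwise.
The translation length of $\gamma\in\pi$ is $\ell(\gamma)=\ell_S(\gamma)$, with $\ell(1)=0$.
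The mapping class group $\Mod$ is the group of orientation preserving outer automorphisms of $\pi$.
It acts on the Teichm\"uller space and preserves the Weil--Petersson distance $d$.
This distance is defined by the norm $\|\mu\|^2=\int_S|\mu|^2\,dA$ on harmonic
Beltrami differentials, which is {\em not\/} divided by the area of $S$.
Constants do not depend on $g$ unless we say so.

\begin{df}
A finite system of closed geodesics {\em fills\/} $S$ if it cuts $S$ into discs.
Equivalently, every closed geodesic crosses a member of the system transversally.
The surface is {\em $L$-filled\/} if its closed geodesics of length $\le L$ fill it.

A {\em cross\/} is an ordered pair $p=(\alpha,\beta)$ of nontrivial elements of $\pi$
whose axes meet in exactly one point, the {\em center\/} of $p$.
It is an {\em $L$-cross\/} if $\ell(\alpha),\ell(\beta)\le L$.
Two $L$-crosses are {\em adjacent\/} if their centers are at distance $\le L$.
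\end{df}

\begin{elem}
Let $S$ be $L$-filled.
\begin{description}
\item[\rm (1)]
Automorphisms of $\pi$ take crosses to crosses.
A cross has trivial centralizer in $\pi$.
\item[\rm (2)]
$S$ is $L'$-filled for $L'\ge L$. A $K$-quasiconformal image of $S$ is $KL$-filled.
\item[\rm (3)]
The systole of $S$ is at least some $a=a(L)>0$.
\item[\rm (4)]
$L$-crosses exist, and any two are joined by a chain of adjacent ones.
\end{description}
\end{elem}

\begin{proof}
Two axes cross exactly when their endpoints are linked on the boundary circle,
and automorphisms of $\pi$ act on this circle by homeomorphisms.
Commuting nontrivial elements have the same axis. This gives (1).
It also shows that filling does not depend on the hyperbolic structure.
A $K$-quasiconformal map changes lengths by a factor at most $K$ \cite{W79}, whence (2).
A shortest closed geodesic is simple and is crossed by a geodesic of length $\le L$,
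so the collar lemma gives (3).
Finally, the axes of the elements of length $\le L$ form the $1$-skeleton
of a tiling of $\HH$ by polygons.
This graph is connected, its vertices are the centers of the $L$-crosses,
and its edges have length $\le L$.
\end{proof}

\begin{ex}\label{examples}
(1) A surface with injectivity radius between $a>0$ and $b$ at every point is
$L$-filled for some $L=L(a,b)$.
Otherwise a pointed limit would give a Fuchsian group with injectivity radius
in $[a,b]$ and a line crossed by none of its axes.
But the limit set of such a group is the whole circle, so its axes are dense among all lines.

(2) Filled surfaces can have large injectivity radius and rotations of large order.
On a hyperbolic sphere with four punctures, choose finitely many null-homologous closed geodesics
which cut it into discs and punctured discs.
They exist because the axes of the commutator subgroup are dense.
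For large $n$ the same curves have bounded length on the orbifold with four cone points of order $n$,
and cut it into discs with at most one cone point each.
They lift to closed curves on its $(\Z/n)^3$-cover.
So these covers are $L$-filled with one $L$.

(3) There are $2$-generated groups which contain nonabelian free subgroups and whose generators move
a point of a Teichm\"uller space arbitrarily little.
Take a cyclic unramified $n$-fold cover of a surface of genus $2$, with deck transformation $\rho$.
Replace an orbit of $n$ small discs by one-holed tori $T_1,\dots,T_n$ with $\rho T_i=T_{i+1}$.
Pinching all $\partial T_i$ gives a stratum $\sT'\times\sT_{1,1}^n$ of the
Weil--Petersson completion, and this stratum carries the product metric \cite{M}.

Choose generators $\alpha,\beta$ of $\Mod_{1,1}=\SL_2(\Z)$ such that $\beta$ fixes
a point $z_1\in\sT_{1,1}$, and lift them to mapping classes supported in $T_1$.
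Let $z_1,\dots,z_{n+1}=\alpha^{-1}z_1$ be equally spaced on a fixed path of length $D$.
For a $\rho$-invariant $z'\in\sT'$, the point $(z',z_1,\dots,z_n)$ is fixed by $\beta$.
The class $\alpha\rho$ takes it to $(z',\alpha z_n,z_1,\dots,z_{n-1})$, at distance $\le D/\sqrt n$.
Thus both classes move nearby smooth surfaces by at most $2D/\sqrt n$.
On the other hand, $(\alpha\rho)^n$ and $\beta$ preserve $T_1$ and induce the whole of $\SL_2(\Z)$ there.
\end{ex}

On filled surfaces the last phenomenon does not occur.

\begin{thm}\label{margulis}
For every $L>0$ there is $\ep=\ep(L)>0$ such that, for every $L$-filled
surface $S$ of any genus, the group
$$
\Gamma=\langle\,\varphi\in\Mod \mid d(S,\varphi S)\le\ep\,\rangle
$$
is virtually abelian.
\end{thm}

For a fixed genus this follows from Mumford's compactness theorem, and $\Gamma$ is even finite.
No argument by discreteness alone can be uniform:
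the least translation length of a pseudo-Anosov class has order $g^{-1/2}$ \cite{BB}.
The classical Margulis lemma has a constant depending on the dimension.
The generalized lemma of Breuillard, Green and Tao \cite{BGT} needs a packing bound, which
fails here as $g$ grows.
We borrow from \cite{BGT} the idea of concluding by a finitary form of Gromov's theorem on polynomial growth.
The growth estimate itself will come from the action of $\Gamma$ on crosses.

Five propositions prepare the proof.
We repeatedly use the following {\em packing bound\/}, obtained by comparing areas.
If the systole is $\ge a$, then the number of elements of $\pi$ which move some point of a given
ball of radius $R$ by at most $R$ is bounded in terms of $a$ and $R$.

\begin{prop}[Square summability of lengths]\label{summable}
For $a,R>0$ there are $\ep_0,C>0$ with the following property.
If $S$ has systole $\ge a$ and $d(S,S')\le\ep_0$, then $\ell_S/2\le\ell_{S'}\le2\ell_S$ and
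$$
\sum_{0<\ell_S(\gamma)\le R}\bigl(\ell_S(\gamma)-\ell_{S'}(\gamma)\bigr)^2\le C\,d(S,S')^2,
$$
where the sum is over conjugacy classes.
\end{prop}

\begin{proof}
Join $S$ to $S'$ by a unit speed path $S_t$ of length $\le2d(S,S')$, and
let $\mu$ be its harmonic velocity at time $t$.
The first variation of length (see \cite{W10}) gives
$$
|\dot\ell(\gamma)|\le\int_\gamma|\mu|\,ds .
$$
While the systole of $S_t$ is $\ge a/2$, balls of radius $a/4$ are embedded.
The mean value inequality for holomorphic quadratic differentials then gives
$$
|\mu(x)|^2\le C_1\int_{B(x,a/4)}|\mu|^2\,dA\le C_1,\qquad C_1=C_1(a).
$$
Hence $|\dot\ell|\le C_1^{1/2}\ell$.
By continuity, for small $\ep_0$, all lengths change by a factor $<2$ along the whole path.
In particular, the systole stays $\ge a/2$.

The geodesics in our sum have length $\le2R$ on $S_t$.
By the packing bound their total length inside any ball of radius $a/4$,
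counted with multiplicities, is at most some $C_2=C_2(a,R)$.
The Cauchy--Schwarz inequality and Fubini's theorem yield
$$
\sum\dot\ell(\gamma)^2\le2R\sum\int_\gamma|\mu|^2\,ds\le2RC_1C_2\|\mu\|^2=2RC_1C_2 .
$$
So the vector of lengths has bounded Euclidean speed.
\end{proof}

The next statement is a local form of the rigidity of almost conformal maps in bounded geometry
(cf.\ \cite{BCMT}).

\begin{prop}[Rigidity near a cross]\label{rigid}
For $a,R>0$ there are $R_1\ge R$ and an integer $N\ge3$ with the following properties.
Let $S$ have systole $\ge a$, and let $(\alpha,\beta)$ be an $R$-cross with center $x$.
Call $\gamma\in\pi$ {\em near\/} if $\ell(\gamma w)\le R$ for $w=1,\alpha,\beta,\alpha\beta$.
\begin{description}
\item[\rm (1)]
If $\gamma$ is near, then $\dist(x,\gamma x)\le R_1$.
\item[\rm (2)]
If $\gamma,\gamma'$ are near and $|\ell(\gamma w)-\ell(\gamma'w)|\le1/N$ for all words $w$
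of length $\le N$ in $\alpha^{\pm1},\beta^{\pm1}$, then $\gamma=\gamma'$.
\end{description}
\end{prop}

\begin{proof}
Conjugate $\pi$ so that $x$ is a fixed base point of $\HH$, and lift all elements to $\SL_2(\R)$.
Then $|\tr\gamma|=2\cosh(\ell(\gamma)/2)$ on $\pi$.
The pairs $(\alpha,\beta)$ which occur, over all $S$, form a relatively compact set.
A pair $(A,B)$ in its closure consists of hyperbolic elements with axes through $x$.
Their commutator moves $x$ by at least $a$, so the axes are distinct.
Therefore $\langle A,B\rangle$ is Zariski dense in $\SL_2$, and
$1,A,B,AB$ is a basis of the matrix algebra.
By compactness the dual bases for the trace form are uniformly bounded.
The coordinates of a near element in the dual basis are bounded traces. This proves (1).

Suppose that no $N$ satisfies (2).
By (1) a sequence of counterexamples has a limit $(A,B,U,U')$, and
$\tr(Uw)^2=\tr(U'w)^2$ for all $w\in\langle A,B\rangle$.
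Since $\SL_2$ is irreducible, one of the functions $w\mapsto\tr((U\pm U')w)$ vanishes on it.
Thus $U=\pm U'$.
But $\gamma\ne\gamma'$ implies $\dist(\gamma x,\gamma'x)\ge a$, and this inequality passes to the limit.
\end{proof}

For a tuple $\tau$ of elements of $\pi$, let $[\tau]$ be its class under simultaneous conjugation.
The group $\Mod$ acts on such classes.
Given a subgroup $\Gamma\subset\Mod$, put $V_\tau=\Gamma[\tau]$.
Two crosses $p,p'$ form a quadruple $q=(p,p')$, and there are equivariant projections
$$
V_p\longleftarrow V_q\longrightarrow V_{p'} .
$$

\begin{prop}\label{cutoff}
For $L>0$ there are $\ep_1,C>0$ with the following property.
Let $S$ be $L$-filled, $\Gamma\subset\Mod$ be a subgroup, and
$q=(p,p')$ be a pair of adjacent $L$-crosses.
Then there is a finitely supported function $F_q\colon V_q\to[0,1]$ with $F_q([q])=1$ such that
\begin{description}
\item[\rm (1)]
both projections are injective on $\Supp F_q$;
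\item[\rm (2)]
on $\Supp F_q$ the lengths of the four entries differ from those of $q$ by less than $1$;
\item[\rm (3)]
if $s\in\Gamma$ and $d(S,sS)\le\ep_1$, then
$$
\sum_{v\in V_q}\bigl(F_q(sv)-F_q(v)\bigr)^2\le C\,d(S,sS)^2 .
$$
\end{description}
\end{prop}

\begin{proof}
Every entry of $q$ moves the center of $p$ by at most $3L$.
So words of length $\le3$ in the entries have translation length $\le9L$.
Apply Proposition~\ref{rigid} with $a=a(L)$ and $R=9L+1$.
Let $W$ be the set of words of length $\le N+1$ in four letters and their inverses.
For $v\in V_q$ put
$$
\lambda(v)=\bigl(\ell_S(w(v))\bigr)_{w\in W}\in\R^W,\qquad
F_q(v)=\max\bigl\{0,\,1-2N\,|\lambda(v)-\lambda([q])|\bigr\},
$$
with the Euclidean norm. Property (2) is clear.

Let $v\in\Supp F_q$.
Both halves of $v$ are $R$-crosses, and the entries of either half are near with respect to the other half.
Suppose that $v,v'\in\Supp F_q$ have the same image under one of the projections.
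Choose representatives in which the corresponding halves are equal.
Since $|\lambda(v)-\lambda(v')|<1/N$, the other halves are equal by Proposition~\ref{rigid}(2).
This proves (1).

Fix $w\in W$ and $u\in\pi\setminus\{1\}$.
We claim that the number of $v\in\Supp F_q$ with $w(v)$ conjugate to $u$ is bounded in terms of $L$.
Choose a representative of $v$ with $w(v)=u$, and let $x$ be the center of its first half.
By Proposition~\ref{rigid}(1) all four entries move $x$ by at most $R_1$.
Hence $u$ moves $x$ by at most $(N+1)R_1$.
As $\ell(u)\ge a$, the point $x$ is at a bounded distance from the axis of $u$.
After conjugation by a power of $u$, it lies in a ball of bounded radius about a fixed point of this axis.
The packing bound proves the claim.
Taking for $w$ the first letter, we see that the support is finite.

Now $\ell_S(w(sv))=\ell_{s^{-1}S}(w(v))$, and words with $w(q)=1$ have length $0$ on all of $V_q$.
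So the claim and Proposition~\ref{summable} give
$$
\sum_{v\in\Supp F_q}|\lambda(sv)-\lambda(v)|^2\le C'(L)\,d(S,sS)^2 .
$$
The same holds for $s^{-1}$.
A term of the sum in (3) vanishes unless $v$ or $sv$ is in the support, and
$F_q$ is a $2N$-Lipschitz function of $\lambda$. This proves (3).
\end{proof}

\begin{df}
Let a group $\Gamma$ with generators $s_1,\dots,s_k$, $k\ge1$, act on a set $V$.
For every $v\in V$ and every $i$, join $v$ to $s_iv$ by an edge with label $i$ and weight $1/k$.
The edges at any vertex have total weight $\le2$.
The {\em energy\/} of a finitely supported function $u$ and the {\em boundary\/} of a finite set $A$ are
$$
\sE(u)=\frac1k\sum_{i,v}\bigl(u(s_iv)-u(v)\bigr)^2,\qquad
b(A)=\frac1k\sum_i|s_iA\mathbin{\triangle}A| .
$$
Thus $b(A)$ is the total weight of the edges with exactly one end in $A$.
For a function on $A$, the energy $\sE_A$ counts only the edges with both ends in $A$.
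\end{df}

The next proposition combines two known devices.
The dyadic estimate is the usual passage from isoperimetry to resistance (cf.\ \cite{BK}).
The passage to a subgraph with good intrinsic isoperimetry is familiar from
expander decompositions (cf.\ \cite{AALO}).

\begin{prop}\label{minimal}
Let $\eta>0$, and let $F\colon V\to[0,1]$ be finitely supported with $\max F=1$ and $\sE(F)^{1/2}<\eta/20$.
Then $\Supp F$ contains a nonempty connected set $A$ such that
$b(A)\le\eta|A|^{2/3}$ and, for every $u\colon A\to\R$,
$$
\max u-\min u\le240\,\eta^{-1}\sE_A(u)^{1/2} .
$$
\end{prop}

\begin{proof}
Consider any weighted graph with total weight $\le2$ at every vertex, and
a finitely supported function $u\ge0$ on it.
Suppose that every set $B_t=\{u>t\}$, $t>0$, has boundary $\ge\theta|B_t|^{2/3}$. Then
\begin{equation}\label{sobolev}
\max u\le20\,\theta^{-1}\sE(u)^{1/2}.
\end{equation}
Indeed, let $I_j$, $j\ge0$, be the interval of those $t>0$ for which $2^j\le|B_t|<2^{j+1}$.
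The sets $B_t$ are nested, so the edges meeting some $B_t$ with $t\in I_j$ have total weight $\le2^{j+2}$.
An edge lies in the boundary of $B_t$ only for $t$ between the values of $u$ at its ends.
By the Cauchy--Schwarz inequality,
$$
\theta\,2^{2j/3}|I_j|\le\int_{I_j}b(B_t)\,dt\le2^{1+j/2}\sE(u)^{1/2}.
$$
Since $\max u=\sum|I_j|$ and $2\sum_{j\ge0}2^{-j/6}<20$, this gives (\ref{sobolev}).

The function $F$ violates (\ref{sobolev}) with $\theta=\eta$.
So some nonempty $A\subset\Supp F$ satisfies $b(A)\le\eta|A|^{2/3}$.
Choose such an $A$ of least cardinality.
Let $B\subset A$ with $0<|B|\le|A|/2$, and let $e$ be the total weight of the edges between $B$ and $A\setminus B$.
By minimality,
\begin{align*}
2e&=b(B)+b(A\setminus B)-b(A)\\
&\ge\eta\bigl(|B|^{2/3}+(|A|-|B|)^{2/3}-|A|^{2/3}\bigr)\ge\frac\eta3|B|^{2/3}.
\end{align*}
Hence $A$ is connected.
Let $m$ be a median of a function $u$ on $A$.
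In the graph induced on $A$, the estimate (\ref{sobolev}) applies with $\theta=\eta/6$
to $\max\{u-m,0\}$ and to $\max\{m-u,0\}$. Add the two estimates.
\end{proof}

We use the theorem of Shalom and Tao \cite{ST} in the following form.
There is an absolute constant $r_0\ge2$ such that a group with a finite generating set is virtually nilpotent
whenever, for one $r\ge r_0$, its word ball of radius $r$ has at most $r^4$ elements.
The counting which bounds a ball by means of an almost invariant set is that of
Coulhon and Saloff-Coste \cite{CS}.
An extra step is needed because the number of our generators is not bounded.

\begin{prop}\label{growth}
Put $\eta=1/(28r_0)$.
Let $\Gamma$ be generated by $s_1,\dots,s_k$, where $s_j\notin\langle s_1,\dots,s_{j-1}\rangle$ for all $j$,
and let it act on itself from the left.
If a nonempty finite set $A\subset\Gamma$ satisfies $b(A)\le\eta|A|^{2/3}$, then $\Gamma$ is virtually nilpotent.
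\end{prop}

\begin{proof}
Put $n=|A|$ and $\|h\|=|hA\mathbin{\triangle}A|$.
This function on $\Gamma$ is symmetric and subadditive.
If $\|h\|\le n$, then $|hA\cap A|\ge n/2$.
Since $\sum_h|hA\cap A|=n^2$, we obtain
\begin{equation}\label{count}
\#\{h\mid\|h\|\le n\}\le2n .
\end{equation}

At least half of the generators satisfy $\|s_i\|\le2\eta n^{2/3}$. Take
$$
m=\min\bigl\{\lceil k/2\rceil,\ \lfloor n^{1/3}/(2\eta)\rfloor\bigr\}
$$
of them, and form the $2^m$ products of their subsets in increasing order of indices.
These products are distinct: an equality would express the generator with the largest differing index
through earlier ones.
All of them satisfy $\|h\|\le n$, so $m\le\log_2(2n)$ by (\ref{count}).
The second number in the minimum is at least $\lfloor10n^{1/3}\rfloor>\log_2(2n)$.
Therefore $k\le2\log_2(2n)\le14n^{1/12}$.

Now every generator satisfies $\|s_i\|\le k\,b(A)\le14\eta n^{3/4}$. Put
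$$
r=\lfloor n^{1/4}/(14\eta)\rfloor\ge r_0n^{1/4}.
$$
By (\ref{count}) the ball of radius $r$ has at most $2n\le r^4$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{margulis}]
Put $L'=L+1$ and take $\eta$ from Proposition~\ref{growth}.
We apply Proposition~\ref{cutoff} with $L'$ in place of $L$.
Choose $\ep\le\ep_1$ so that $\kappa=C\ep^2$ satisfies $\kappa^{1/2}<\eta/1000$.
By Proposition~\ref{summable} we can also suppose that the classes with $d(S,\varphi S)\le\ep$
change lengths by a factor at most $2$. Then there are finitely many of them.
Assuming $\Gamma\ne1$, select among them generators $s_1,\dots,s_k$ as in Proposition~\ref{growth}.
For every pair $q$ of adjacent $L'$-crosses,
\begin{equation}\label{small}
\sE(F_q)\le\kappa,\qquad|F_q(s_iv)-F_q(v)|<1/2\quad\text{for all }v,i .
\end{equation}

{\em An almost invariant set of crosses.\/}
Take an $L$-cross $p$ and the quadruple $q=(p,p)$, so that $V_q=V_p$.
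Proposition~\ref{minimal} applied to $F_q$ gives a set $A\subset V_p$.
Fix $v_0=[p_0]\in A$.
By Proposition~\ref{cutoff}(2), $p_0$ is an $L'$-cross.

We say that $A$ is {\em realized\/} at a point $x$ of a $\Gamma$-set $V$ if
there is an injective map $\iota\colon A\to V$ such that $\iota(v_0)=x$ and
$$
\iota(s_iv)=s_i\iota(v)\quad\text{whenever }v,s_iv\in A .
$$
The inclusion realizes $A$ at $[p_0]$. Our aim is to realize it at $1\in\Gamma$.

{\em Propagation.\/}
Let $q=(p,p')$ now be any pair of adjacent $L'$-crosses, and let $\iota$ realize $A$ at $[p]$.
We show that $A$ is realized at $[q]$ and at $[p']$.

Define a function $G$ on $V_p$ by summing $F_q$ over the fibers of $V_q\to V_p$.
Every fiber contains at most one point of $\Supp F_q$. So $G([p])=1$.
Moreover, $G(s_iy)-G(y)$ is the sum of the differences $F_q(s_iv)-F_q(v)$ over the fiber of $y$,
and at most two of these are nonzero. Hence $\sE(G)\le2\kappa$.
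As $\iota$ is injective, $\sE_A(G\circ\iota)\le2\kappa$ too.
By Proposition~\ref{minimal},
$$
G\circ\iota\ge1-240\,\eta^{-1}(2\kappa)^{1/2}>1/2\quad\text{on }A .
$$
Thus over each $\iota(v)$ there is a unique point $\tilde\iota(v)$ of $\Supp F_q$,
and $F_q(\tilde\iota(v))>1/2$.
Let $v,s_iv\in A$.
By (\ref{small}) the point $s_i\tilde\iota(v)$ belongs to $\Supp F_q$.
It lies over $\iota(s_iv)$, and so equals $\tilde\iota(s_iv)$.
Hence $\tilde\iota$ realizes $A$ at $[q]$.
The second projection is injective on $\Supp F_q$, so its composition with $\tilde\iota$
realizes $A$ at $[p']$.

The set $A$ is unchanged by this step, so the step can be repeated indefinitely.
By Elementary property~(4), $A$ is realized at $[q]$ for every pair $q$ of adjacent $L'$-crosses.

{\em Lifting to the group.\/}
Let $h\in\Gamma$ be the product of the generators and their inverses read along a closed path in $A$ based at $v_0$.
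By the previous step $h$ fixes all these classes $[q]$.
Represent $h$ by an automorphism $\Phi$ of $\pi$ which fixes $p_0$.
If $\Phi$ fixes an $L'$-cross $p$ and $p'$ is adjacent to $p$, then
$\Phi$ acts on $(p,p')$ as conjugation by an element centralizing $p$. So it fixes $p'$.
Thus $\Phi$ fixes every $L'$-cross, and in particular $up_0u^{-1}$ for all $u\in\pi$.
Then $u^{-1}\Phi(u)$ centralizes $p_0$. Therefore $\Phi(u)=u$ and $h=1$.

Since $A$ is connected, reading along paths from $v_0$ now defines a map $j\colon A\to\Gamma$.
It satisfies $j(v)v_0=v$, so it is injective and realizes $A$ at $1$.
Hence $|s_ij(A)\cap j(A)|\ge|s_iA\cap A|$ for all $i$, and
$$
b(j(A))\le b(A)\le\eta|j(A)|^{2/3}.
$$
By Proposition~\ref{growth}, $\Gamma$ is virtually nilpotent.
Solvable subgroups of $\Mod$ are virtually abelian \cite{BLM}, which completes the proof.
\end{proof}

We turn to foliations.

\begin{df}
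Let $f\colon X\to Z$ be a fibration of a smooth projective surface over a curve,
with connected fibers of genus $g\ge2$, and let $\sF$ be the foliation by its fibers.
The {\em volume\/} $\vol(\sF)$ is the volume of $K_\sF$ on a birational model
on which $\sF$ has canonical singularities.
\end{df}

Let $Z^\circ\subset Z$ be a nonempty Zariski open set over which $f$ is smooth.
If $X'\to Z'$ is a stable reduction of $f$ after a finite base change $Z'\to Z$, then
$$
\vol(\sF)=K_{X'/Z'}^2/\deg(Z'\to Z)
$$
\cite{LT,HJLL}.
This number is positive, that is, $\sF$ is of general type, exactly when $f$ is not isotrivial.
By Wolpert \cite{W90}, the Weil--Petersson area of a complete family of stable curves with
smooth general fiber is a universal multiple of $K_{X'/Z'}^2$. Thus
\begin{equation}\label{area}
\text{the Weil--Petersson area of $Z^\circ$ equals $c_0\vol(\sF)$},
\end{equation}
with an absolute constant $c_0>0$.

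Hacon and Langer \cite[Question~0.4]{HL} asked whether the volumes of foliated surfaces
of general type form a well-ordered set and, in particular, have a positive lower bound.
For fibrations of a fixed genus they form a discrete set \cite[Theorem~1.2]{HJLL}.
Hyperelliptic fibrations of any genus have volume at least $1/15$ \cite{Hyp}.
See also \cite{GHL} for foliations of geometric genus one and \cite{SpT} for
foliations on log homogeneous varieties.
The difficulty in general is that the degree of the stable reduction is unbounded.
The next result does not restrict this degree, the genus, or the number of singular fibers.

\begin{thm}\label{volume}
For every $L>0$ there is $c(L)>0$ with the following property.
Let $f$ be nonisotrivial. Suppose that there is an open set $B\subset Z^\circ$,
in the classical topology and possibly empty, such that
\begin{description}
\item[\rm (1)]
the fibers over $Z^\circ\setminus B$ are $L$-filled;
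\item[\rm (2)]
the monodromy group in $\Mod$ of every connected component of $B$ is amenable.
\end{description}
Then $\vol(\sF)\ge c(L)$.
\end{thm}

Condition (2) is automatic if the components of $B$ are discs, punctured discs or annuli.
For instance, $B$ can be the thin part of the hyperbolic curve $Z^\circ$.
So nothing is required near the singular fibers.

The plan of the proof is that of Gromov's isolation theorem \cite{G}:
a small area gives an amenable cover of low multiplicity, and such a cover kills bounded classes.
We need a version of the second step with punctures.
It is an instance of the formula for the Toledo invariant through rotation numbers \cite{BIW},
and we include a direct argument.

\begin{prop}\label{tree}
Let $Z^\circ$ be hyperbolic, and let $\Lambda=\pi_1(Z^\circ)$ act on a tree without inversions.
Suppose that every vertex stabilizer has amenable monodromy, and that every loop around
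a puncture fixes a vertex. Then $f$ is isotrivial.
\end{prop}

\begin{proof}
Let $\sH$ be the Siegel upper half space of genus $g$.
Let $h\colon\HH\to\sH$ be the period map on the universal cover of $Z^\circ$, equivariant
for $\rho\colon\Lambda\to\Symp_{2g}(\R)$.
It is Lipschitz by the Schwarz lemma. In this proof constants may depend on $g$.

Put $\xi=-d^c\log\det\Imm\tau$, $\tau\in\sH$.
Then $d\xi$ is an invariant K\"ahler form.
The form $\xi$ is bounded, since it is invariant under the transitive group of
maps $\tau\mapsto M\tau M^t+M'$.
Let $\hat G$ be the group of pairs $(\gamma,\theta)$, where $\gamma\in\Symp_{2g}(\R)$ and
$\theta\colon\sH\to\R$ satisfies $d\theta=\gamma^*\xi-\xi$, with the product
$$
(\gamma,\theta)(\gamma',\theta')=(\gamma\gamma',\ \theta\circ\gamma'+\theta').
$$
It is a central extension of $\Symp_{2g}(\R)$ by $\R$.
Up to an additive constant and a fixed factor, $\theta$ is a branch of $\arg\det(P\tau+Q)$,
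where $P,Q$ are the lower blocks of $\gamma$.
On a segment in the convex set $\sH$ this determinant is a nonvanishing polynomial of degree $\le g$.
So the oscillation of $\theta$ is bounded independently of $\gamma$.

Consequently $(\gamma,\theta)\mapsto\theta(\tau)$ is a quasimorphism, and its homogenization $r$
does not depend on $\tau$.
Every $\gamma$ has a unique lift $\hat\gamma\in\hat G$ with $r(\hat\gamma)=0$.
A homogeneous quasimorphism is invariant under conjugation and is additive on amenable subgroups.
Hence $\gamma\mapsto\hat\gamma$ commutes with conjugation and is a homomorphism on every amenable subgroup.

Use the Bass--Serre presentation of $\Lambda$.
Lift $\rho$ on the vertex groups by $\gamma\mapsto\hat\gamma$, and on the stable letters arbitrarily.
All relations are preserved.
We obtain a homomorphism $\nu\mapsto(\rho(\nu),\theta_\nu)$ from $\Lambda$ to $\hat G$, and
$r$ vanishes on the images of the loops around punctures.

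Choose a smooth function $u$ on $\HH$ with $u(\nu z)=u(z)+\theta_\nu(h(z))$.
It exists because it is a section of an affine $\R$-bundle over $Z^\circ$.
The form $\zeta=h^*\xi-du$ descends to $Z^\circ$.
Let $\sigma$ be a closed horocycle around a puncture, with deck transformation $\nu$.
Integration along a lift of $\sigma$ gives
$$
n\int_\sigma\zeta=\int_z^{\nu^nz}h^*\xi-\theta_{\nu^n}(h(z)).
$$
Divide by $n$ and let $n\to\infty$. The last term disappears because $r=0$.
So $|\int_\sigma\zeta|$ is at most a constant times the hyperbolic length of $\sigma$.
By Stokes' theorem the semipositive form $d\zeta=h^*d\xi$ has integral $0$ over $Z^\circ$.
Hence $h$ is constant, and $f$ is isotrivial by Torelli's theorem.
\end{proof}

We also use the width inequality of \cite{LLNR}.
A compact metric space of positive $2$-dimensional Hausdorff measure $m$ admits a continuous map to a graph
whose fibers have diameter $\le C_0m^{1/2}$, where $C_0$ is an absolute constant.
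Pulling back a fine cover of the graph, we get a finite open cover
of multiplicity $\le2$ by sets of diameter $\le2C_0m^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{volume}]
Take $\ep=\ep(L)$ from Theorem~\ref{margulis}.
The curve $Z^\circ$ is hyperbolic because $f$ is not isotrivial.
Add a small multiple of its hyperbolic metric to the pulled back Weil--Petersson metric.
By (\ref{area}) we get a Riemannian metric $\omega$ of area $\le2c_0\vol(\sF)$.

By Royden's theorem \cite{R}, holomorphic maps from the disc do not increase the Teichm\"uller distance.
So $\omega$ is at most a multiple, depending on $g$, of the hyperbolic metric.
We can therefore cut off the cusps along horocycles of total $\omega$-length $\le\ep/10$.
Let $Z_0$ be the remaining compact surface with its path metric, and
let $Y$ be the metric space obtained by collapsing each boundary circle to a point.
Distances in $Z_0$ exceed those in $Y$ by at most $\ep/10$.

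Suppose that $\vol(\sF)$ is less than a sufficiently small absolute multiple of $\ep^2$.
Apply the width inequality to $Y$ and pull the cover back to $Z_0$.
We get an open cover of multiplicity $\le2$ by sets of diameter $\le\ep/5$, and
every boundary circle lies in one member.
Consider the connected components of the preimages of the members in the universal cover of $Z_0$.
They form a cover of a simply connected space by connected open sets, with multiplicity $\le2$.
Its nerve is thus a tree, on which $\Lambda=\pi_1(Z_0)=\pi_1(Z^\circ)$ acts.
There are no inversions, since adjacent vertices come from different members.
Every loop around a puncture fixes a vertex.

Let $U$ be one of the components.
If $U$ projects into $B$, then its stabilizer has amenable monodromy by (2).
Otherwise the fiber $S$ at some point $z\in U$ is $L$-filled.
The balls of radius $\ep/4$ about the points $\nu z$, $\nu\in\Lambda$, cover $U$.
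If $\nu$ stabilizes $U$, then a chain of successively intersecting such balls joins $z$ to $\nu z$,
because $U$ is connected.
Hence $\nu$ is a product of elements which move $z$ by at most $\ep/2$.
Their monodromies move $S$ by at most $\ep/2$.
By Theorem~\ref{margulis} the stabilizer of $U$ has virtually abelian monodromy.

So $f$ is isotrivial by Proposition~\ref{tree}, a contradiction.
\end{proof}

Over a fixed base it is enough to test one fiber.

\begin{cor}
Fix a smooth curve $Z^\circ$, a point $z_0\in Z^\circ$ and $L>0$.
There is $c>0$ such that $\vol(\sF)\ge c$ for every nonisotrivial fibration, of any genus $\ge2$,
which is smooth over $Z^\circ$ and has an $L$-filled fiber over $z_0$.

In particular, for fibrations over $\PP^1$ which are smooth outside $0,1,\infty$ and
have an $L$-filled fiber over $1/2$, the volume is bounded below in terms of $L$ alone.
\end{cor}

\begin{proof}
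We can assume that $Z^\circ$ is hyperbolic.
Let $B$ be a union of disjoint punctured discs about its punctures.
The complement of $B$ is compact.
By Royden's theorem the fibers over it are $K$-quasiconformal to the fiber over $z_0$,
where $K$ depends only on $Z^\circ$, $B$ and $z_0$.
They are $KL$-filled by Elementary property~(2). Apply Theorem~\ref{volume}.
\end{proof}

We expect a positive answer to the lower bound question of Hacon and Langer for all fibrations,
but do not prove it.

\begin{conj}
There is an absolute constant $c>0$ such that $\vol(\sF)\ge c$ for every
nonisotrivial fibration of genus $\ge2$.
\end{conj}

By Theorem~\ref{volume}, in a sequence of fibrations with volumes tending to $0$, the least $L$ for which
all fibers over the thick part of the base are $L$-filled must tend to infinity.
Our argument does not reach such sequences.
The propagation step stops at a wide collar, and the constants of Proposition~\ref{cutoff}
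deteriorate when all closed geodesics are long.
Example~\ref{examples}(3) shows that the conjecture cannot be obtained by
dropping the hypothesis from Theorem~\ref{margulis}.

\end{document}
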